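\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\renewcommand\qedsymbol{\rule{1ex}{2ex}}

\newcommand\V{\bigvee}
\newcommand\rs{\operatorname{R}}
\newcommand\sections{\mathit{\Gamma}}
\newcommand\ident{\mathrm{id}}
\newcommand\lcc{\mathcal L^{\vee}}
\newcommand\cover[1]{\widehat{#1}}
\newcommand\ds[1]{\widetilde{#1}}
\newcommand\rtensor{\otimes_{\rs(Q)}}

\begin{document}

\title{Multiplicativity of embeddable quantal frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Open localic groupoids correspond to those open quantal frames that are
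multiplicative, in the sense that the right adjoint of the reduced
multiplication preserves joins. The main theorem of Protin and Resende's
\emph{Quantales of open groupoids} says that embeddable open quantal frames
are multiplicative. We derive it from one identity, which describes this
right adjoint by a join over local bisections and takes a few lines to
verify. The argument uses neither flatness, nor the theory of inverse quantal
frames, nor weak embeddability, and so it proves more than the original
statement. Two examples show that neither of the remaining hypotheses can be
omitted.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The opens of an open localic groupoid can be multiplied and inverted, and the
involutive quantale that they form determines the groupoid. For \'etale
groupoids the quantales that arise are Resende's inverse quantal frames
\cite{Re07}. For general open groupoids they were identified by Protin and
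Resende \cite{PR} as the \emph{multiplicative open quantal frames}. Openness
of a quantal frame $Q$ is a short list of axioms about its elements.
Multiplicativity is harder to check: it asks that the right adjoint $\mu_*$ of
the reduced multiplication
\[\mu:Q\rtensor Q\to Q\]
preserve joins, so that it can serve as the inverse image of the composition
map of a groupoid.

The main theorem of \cite{PR}, their Theorem 5.24, gives a sufficient
condition in terms of the set $\sections(Q)$ of local bisections of $Q$. If
$Q$ is \emph{weakly multiplicative}, then $\sections(Q)$ is an inverse
semigroup whose completion $\cover Q$ is an inverse quantal frame, and there
is a frame homomorphism $j:Q\to\cover Q$. One calls $Q$ \emph{embeddable} if,
in addition, $j$ is equivariant for the actions of the local bisections and
$j\otimes\ident$ is injective. The theorem asserts that such a $Q$ is
multiplicative.

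The original proof compares $\mu$ with the reduced multiplication $\cover\mu$
of $\cover Q$. It establishes the equation
\[\cover\mu_*\circ j=(j\otimes j)\circ\mu_*\]
after developing the properties of $j$ and of the action of $\sections(Q)$ on
$Q$. It then appeals to two outside results: the flatness of $\cover Q$
\cite{RR,JT}, which makes $j\otimes j$ injective, and the multiplicativity of
inverse quantal frames \cite{Re07}. The closest later treatment that we know
of is by Quijano and Resende \cite[\S3.2]{QR}. There the displayed equation is
taken as an axiom, and multiplicativity is deduced from the same two results.

In this paper we apply $j$ to the first factor only. For every open quantal
frame it turns out that
\[(j\otimes\ident)(\mu_*(a))=\V_{\sigma\in\sections(Q)}
\cover\sigma\otimes(\sigma^{-1}\cdot a)\;.\]
Geometrically, when the first arrow of a composable pair is confined to a
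bisection $\sigma$, composition is just translation by $\sigma$. Weak
multiplicativity demands, by definition, that translations preserve joins.
Hence the right hand side preserves joins in $a$, and the theorem follows by
cancelling $j\otimes\ident$. The multiplication of $\cover Q$ never enters.

The model for this identity is Resende's formula
$\mu_*(a)=\V_s s\otimes s^*a$ for an inverse quantal frame, where $s$ ranges
over the partial units. It yields a quick proof of multiplicativity in the
\'etale case \cite[Lemma 3.15]{Re12}, and it is applied to $\cover Q$ in
\cite{QR}. The idea of cancelling an injective map at the end is taken from
\cite{PR}. Our contribution is that a formula of this kind holds in
$\cover Q\rtensor Q$, directly from the definitions, and that it is enough.

Section \ref{sec:embeddable} sets up the statement of the theorem. Section
\ref{sec:mult} proves it and then examines its hypotheses. We keep the
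terminology of \cite{PR}, but we work with frame homomorphisms throughout.
Thus our $s_\sigma$, $t_\sigma$ and $\alpha_\sigma$ are the inverse images
written there as $s_\sigma^*$, $t_\sigma^*$ and $\alpha_\sigma^*$, and an upper
star always denotes the involution. Tensor products are those of sup-lattices
\cite{JT}. Monomorphisms, whether of frames or of sup-lattices, are the
injective homomorphisms.

\section{Embeddable quantal frames}\label{sec:embeddable}

The notions and facts in this section come from \cite{PR}. We include the
short verifications, so that the proof in the next section depends on none of
the results of that paper.

\paragraph{Open quantal frames.}

An \emph{involutive quantal frame} is a frame $Q$ with an associative
multiplication that preserves joins in each variable, and a join preserving
map $a\mapsto a^*$ such that $a^{**}=a$ and $(ab)^*=b^*a^*$. Its
\emph{right-sided} elements, those $z$ with $z1\le z$, form a subframe
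$\rs(Q)$. We put $\upsilon(a)=\V_{xy^*\le a}x\wedge y$.

\begin{definition}
$Q$ is \emph{open} if the following hold for all $a,b,c\in Q$:
\begin{align*}
&\text{(B)}\quad b(a1\wedge c)=(b\wedge 1a^*)c\;, &
&\text{(R)}\quad \upsilon(a)\in\rs(Q)\;,\\
&\text{(O)}\quad (a1\wedge b)c=a1\wedge bc\;, &
&\text{(U)}\quad \textstyle\V_{xx^*x\le a}x=a\;.
\end{align*}
\end{definition}

Let $Q$ be open from here on. We let $z\in\rs(Q)$ act on $Q$ on the left by
$y\mapsto z\wedge y$ and on the right by $x\mapsto x\wedge z^*$. By (U) we have
$z\le zz^*z\le z1$, so $z=z1$, and (B) gives $(x\wedge z^*)y=x(z\wedge y)$.
Hence $x\otimes y\mapsto xy$ defines a sup-lattice homomorphism
$\mu:Q\rtensor Q\to Q$, the \emph{reduced multiplication}. Every element of
the tensor product is a join of pure tensors, so the right adjoint of $\mu$ is
\begin{equation}\label{eq:adjoint}
\mu_*(a)=\V_{xy\le a}x\otimes y\;.
\end{equation}
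We say that $Q$ is \emph{multiplicative} if $\mu_*$ preserves joins.

\paragraph{Local bisections.}

For $U\in\rs(Q)$, let $\ds U$ be the frame $\{z\in\rs(Q)\mid z\le U\}$.

\begin{definition}
A \emph{local bisection} $\sigma$ consists of an element $U_\sigma\in\rs(Q)$
and a frame homomorphism $s_\sigma:Q\to\ds{U_\sigma}$ such that:
\begin{enumerate}
\item $s_\sigma(z)=z\wedge U_\sigma$ for all $z\in\rs(Q)$;
\item there are $V_\sigma\in\rs(Q)$ and a frame isomorphism
$\alpha_\sigma:\ds{V_\sigma}\to\ds{U_\sigma}$, necessarily unique, with
$s_\sigma(z^*)=\alpha_\sigma(z\wedge V_\sigma)$ for all $z\in\rs(Q)$.
\end{enumerate}
The set of local bisections is denoted by $\sections(Q)$.
\end{definition}

In localic terms, $\sigma$ is a local section of the domain map whose
composite with the range map is an open embedding. Put
$t_\sigma=\alpha_\sigma^{-1}\circ s_\sigma:Q\to\ds{V_\sigma}$. Taking
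$z=t_\sigma(x)$ in the second condition gives
\begin{equation}\label{eq:st}
s_\sigma(t_\sigma(x)^*)=s_\sigma(x)\;.
\end{equation}
The \emph{inverse} of $\sigma$ is the local bisection with
$U_{\sigma^{-1}}=V_\sigma$ and $s_{\sigma^{-1}}(x)=t_\sigma(x^*)$; its
isomorphism is $\alpha_\sigma^{-1}$. The \emph{action} of $\sigma$ on $Q$ is
defined by $\sigma\cdot a=\V_{x^*y\le a}s_\sigma(x)\wedge y$, so that
\begin{equation}\label{eq:action}
\sigma^{-1}\cdot a=\V_{xy\le a}t_\sigma(x)\wedge y\;.
\end{equation}

\paragraph{The completion.}

For $W\in\ds{U_\sigma}$, the \emph{restriction} $\sigma|W$ is the local
bisection given by $W$ and $x\mapsto W\wedge s_\sigma(x)$. Write
$\tau\le\sigma$ if $\tau$ is a restriction of $\sigma$. In this order a family
of restrictions $\sigma|W_i$ has the join $\sigma|\V_iW_i$, because any upper
bound agrees with $\sigma$ on each $W_i$, and hence on $\V_iW_i$.

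Let $\cover Q$ be the complete lattice of those subsets of $\sections(Q)$ that
are downwards closed and closed under all existing joins. Its meets are
intersections, and it contains the sets
$\cover\sigma=\{\tau\mid\tau\le\sigma\}$. For $a\in Q$ put
\[j(a)=\{\sigma\in\sections(Q)\mid s_\sigma(a)=U_\sigma\}\;.\]
By the definition of restriction,
\begin{equation}\label{eq:trace}
\cover\sigma\cap j(a)=\{\tau\le\sigma\mid U_\tau\le s_\sigma(a)\}\;.
\end{equation}

\begin{lemma}
$\cover Q$ is a frame, and $j:Q\to\cover Q$ is a frame homomorphism.
\end{lemma}

\begin{proof}
For $A,B\in\cover Q$, consider the downwards closed set
$C=\{\sigma\mid\cover\sigma\cap A\subset B\}$. If $\sigma=\V_i\sigma_i$ with
$\sigma_i\in C$, then each $\tau\in\cover\sigma\cap A$ is the join of the
elements $\tau|(U_\tau\wedge U_{\sigma_i})\in\cover{\sigma_i}\cap A\subset B$.
So $C\in\cover Q$. Thus $C$ is the Heyting implication $A\to B$, and
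$\cover Q$ is a frame.

By (\ref{eq:trace}) we have $j(a)\in\cover Q$, and clearly $j$ preserves
finite meets. It preserves joins because each $\sigma\in j(\V_ia_i)$ is the
join of the elements $\sigma|s_\sigma(a_i)\in j(a_i)$.
\end{proof}

Consequently $\cover Q$ is a right $\rs(Q)$-module under
$A\mapsto A\cap j(z^*)$, and $j$ is a homomorphism of right modules. We obtain
a sup-lattice homomorphism
\[j\otimes\ident:Q\rtensor Q\to\cover Q\rtensor Q\;,\]
in whose codomain we have, for all $A\in\cover Q$, $z\in\rs(Q)$ and $y\in Q$,
\begin{equation}\label{eq:tensor}
(A\cap j(z^*))\otimes y=A\otimes(z\wedge y)\;.
\end{equation}

\paragraph{Embeddability.}

It remains to recall the hypotheses of the original theorem.

\begin{definition}\label{def:weak}
$Q$ is \emph{weakly multiplicative} if $\upsilon$ preserves joins,
$\sigma\cdot(-)$ preserves joins for every $\sigma\in\sections(Q)$, and the
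product of local bisections, which is then defined by
\[s_{\sigma\tau}(a)=\V_{xy\le a}s_\sigma(x\wedge s_\tau(y)^*)\;,\]
is associative.
\end{definition}

For such a $Q$, Protin and Resende regard $\sections(Q)$ as a complete and
infinitely distributive inverse semigroup \cite[Th.\ 4.17]{PR}. They take $j$
to have values in its quantale completion $\lcc(\sections(Q))$. This consists
of the subsets that are downwards closed for the natural order and closed
under joins of compatible subsets. We mention this structure only because the
next definition is phrased in terms of it.

\begin{definition}\label{def:embeddable}
A weakly multiplicative $Q$ is \emph{weakly embeddable} if
$\cover\sigma\,j(a)=j(\sigma\cdot a)$ in $\lcc(\sections(Q))$ for all $\sigma$
and $a$. It is \emph{embeddable} if, in addition, $j\otimes\ident$ is a
monomorphism.
\end{definition}

The map $j\otimes\ident$ meant here is the one constructed above:

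\begin{lemma}\label{lem:same}
If $Q$ is weakly multiplicative, then $\lcc(\sections(Q))=\cover Q$ as right
$\rs(Q)$-modules.
\end{lemma}

\begin{proof}
In a complete inverse semigroup the compatible subsets are exactly those that
have a join. So the two lattices agree if the natural order, given by
$\tau=\tau\tau^{-1}\sigma$, is restriction. Let $\rho=\tau\tau^{-1}$. By
(\ref{eq:st}) and (R),
\[s_\rho(a)=\V_{xy\le a}s_\tau(x\wedge y^*)=s_\tau(\upsilon(a))
=U_\tau\wedge\upsilon(a)\;.\]
Since $\upsilon(a^*)=\upsilon(a)$, we get
$s_\rho(z^*)=s_\rho(z)=U_\tau\wedge z$ for $z\in\rs(Q)$. Hence
\[s_{\rho\sigma}(a)=\V_{xy\le a}U_\tau\wedge\upsilon(x)\wedge s_\sigma(y)
=U_\tau\wedge s_\sigma\Bigl(\V_{pq^*y\le a}p\wedge q\wedge y\Bigr)\;.\]
Putting $w=p\wedge q\wedge y$, we see that the last join equals
$\V_{ww^*w\le a}w$, which is $a$ by (U). So $\tau=\rho\sigma$ if and only if
$\tau$ is a restriction of $\sigma$.

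Finally, $z$ acts on the right of $\lcc(\sections(Q))$ by intersection with
$j(z)^*=\{\sigma\mid\sigma^{-1}\in j(z)\}$. This set is $j(z^*)$, because
$t_\sigma(z^*)=V_\sigma$ is equivalent to $s_\sigma(z^*)=U_\sigma$.
\end{proof}

\section{Multiplicativity}\label{sec:mult}

\paragraph{The main theorem.}

Everything rests on the following identity, for which $Q$ may be any open
quantal frame.

\begin{lemma}\label{lem:formula}
For all $a\in Q$,
\[(j\otimes\ident)(\mu_*(a))=\V_{\sigma\in\sections(Q)}
\cover\sigma\otimes(\sigma^{-1}\cdot a)\;.\]
\end{lemma}

\begin{proof}
Let $x,y\in Q$. By (\ref{eq:trace}), the set $\cover\sigma\cap j(x)$ depends
on $x$ only through $s_\sigma(x)$. So by (\ref{eq:st}) it equals
$\cover\sigma\cap j(t_\sigma(x)^*)$. As $j(x)$ is the union of these sets,
(\ref{eq:tensor}) gives
\[j(x)\otimes y=\V_\sigma\bigl(\cover\sigma\cap j(t_\sigma(x)^*)\bigr)\otimes y
=\V_\sigma\cover\sigma\otimes(t_\sigma(x)\wedge y)\;.\]
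Now take the join over all pairs with $xy\le a$, using (\ref{eq:adjoint}) on
the left and (\ref{eq:action}) on the right.
\end{proof}

\begin{theorem}\label{thm:main}
Let $Q$ be an open quantal frame such that
\begin{enumerate}
\item\label{hyp:joins} $\sigma\cdot(-)$ preserves joins for every
$\sigma\in\sections(Q)$;
\item\label{hyp:mono} $j\otimes\ident$ is injective.
\end{enumerate}
Then $Q$ is multiplicative.
\end{theorem}

\begin{proof}
By \ref{lem:formula} and the first hypothesis, $(j\otimes\ident)\circ\mu_*$
preserves joins. So does $j\otimes\ident$, which therefore takes the same
value at $\mu_*(\V_ia_i)$ and at $\V_i\mu_*(a_i)$. By the second hypothesis
these two elements are equal.
\end{proof}

\begin{corollary}[{\cite[Th.\ 5.24]{PR}}]
Every embeddable open quantal frame is multiplicative.
\end{corollary}

\begin{proof}
Hypothesis \ref{hyp:joins} is part of \ref{def:weak}. Hypothesis
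\ref{hyp:mono} is part of \ref{def:embeddable}, in view of \ref{lem:same}.
\end{proof}

\paragraph{The hypotheses revisited.}

The proof is now complete. We close by showing that neither hypothesis of
\ref{thm:main} can be dropped. In both examples $Q$ is the topology of a
subspace $X\subset\mathbb R$, with $x^*=-x$ and $\rs(Q)=\{\emptyset,X\}$. Then
(B) and (O) are trivial, and $Q\rtensor Q=Q\otimes Q$. The local bisections
with $U_\sigma\ne\emptyset$ are the points of $X$, so $\cover Q$ is the power
set $\mathcal P(X)$ and $j$ is the inclusion.

\begin{example}
Let $X=\mathbb Q$ and $xy=x+y$. Then $\upsilon(a)$ is $X$ if $0\in a$ and is
empty otherwise, so (R) holds. Axiom (U) follows from $x\subset xx^*x$ and the
continuity of addition. The product of points is their sum, and
$q\cdot a=q+a$. Hence $Q$ is weakly multiplicative and weakly embeddable, and
$j$ is injective.

However, $Q$ is not multiplicative. This reflects the known fact that
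$\mathbb Q$ is not a localic group \cite{IKPR}, and it can be seen directly.
For $x\in Q$, choose an open set $x'\subset\mathbb R$ with
$x'\cap\mathbb Q=x$. The set $x'+y'=x+y'=x'+y$ does not depend on the choices.
So there is a sup-lattice homomorphism $h:Q\otimes Q\to\{0,1\}$ with
$h(x\otimes y)=1$ if and only if $\sqrt2\in x'+y'$. The sets
$a_n=\{q\in\mathbb Q\mid |q-\sqrt2|>1/n\}$ cover $X$. If $xy\subset a_n$, then
$x'+y'$ lies in the closure of $a_n$ in $\mathbb R$, which omits $\sqrt2$.
Thus $h(\mu_*(a_n))=0$ for all $n$, whereas $h(\mu_*(X))=1$.
\end{example}

\begin{example}
Let $X=\mathbb R\setminus\{0\}$ and $xy=(x+y)\setminus\{0\}$. This product is
associative, because the sum of two open subsets of $\mathbb R$ does not
change when a point is removed from one of them. Now $\upsilon(a)$ is $X$ if
$a\cup\{0\}$ is a neighbourhood of $0$ and is empty otherwise, so (R) holds,
and (U) holds as before. Since $X$ is locally compact, $Q\otimes Q$ is the
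topology of $X\times X$ \cite[II.2.13]{Johnstone}. Its inclusion into
$\mathcal P(X\times X)$ factors through $j\otimes\ident$, which is therefore
injective.

The point $(2,-2)$ lies in $\mu_*(a)$ if and only if $\upsilon(a)=X$. This
condition holds for $a=X$, but for neither of the two half-lines whose union
is $X$. So $Q$ is not multiplicative. Since $\upsilon$ does not preserve
joins, $Q$ is not even weakly multiplicative. Whether such open quantal frames
exist was left undecided in \cite[\S4]{PR}.
\end{example}

\end{document}
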